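\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ty}{\mathbf{t}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title{Okutsu frames, Newton polygons and discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11S15; Secondary 11S05, 12J10}
\keywords{local field, Newton polygon, Okutsu frame, residual polynomial, ultrametric disc}

\begin{abstract}
Consider a monic irreducible polynomial $F$ with integral coefficients in a local field $K$ of characteristic zero. Gu\`ardia, Montes and Nart characterized the Okutsu frames of $F$ by means of Newton polygons of higher order: they are the chains of polynomials that occur in the $F$-complete strongly optimal types. We give a short proof of this theorem, starting from the definitions. It rests on one identity, which expresses a residual polynomial of any order through an ordinary reduction, taken after a linear change of variable over $\Kb$. No prior theory of higher Newton polygons, key polynomials or divisor polynomials is needed.
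\end{abstract}

\maketitle

\section{Introduction}
Fix a local field $K$ of characteristic zero, with valuation ring $\oo$, and write $v$ for its normalized valuation, extended to an algebraic closure $\Kb$. Let $\theta\in\Kb$ be integral, with minimal polynomial $F\in\oo[x]$. Okutsu \cite{Ok} studied $F$ through the successive best approximations to $\theta$ by elements of smaller degree. The minimal polynomials of these approximations form an \emph{Okutsu frame} $[F_1,\dots,F_r]$ of $F$ (Definition \ref{frame}). Gu\`ardia, Montes and Nart discovered that frames can be recognized from the Newton polygons $N_i$ and the residual polynomials $R_i$ of higher order of \cite{HN}.

\begin{thm}[\cite{GMN}]\label{intro}
Let $F_1,\dots,F_r\in\oo[x]$ be monic and irreducible, with $r\ge1$, and put $F_{r+1}=F$. The chain $[F_1,\dots,F_r]$ is an Okutsu frame of $F$ exactly when the following conditions hold, the operators $N_i$ and $R_i$ being built from $F_1,\dots,F_i$.
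\begin{enumerate}
\item The reduction of $F_1$ is an irreducible factor of the reduction of $F$.
\item $\deg F_1<\cdots<\deg F_{r+1}$.
\item For $1\le i\le r$, both $N_i(F)$ and $N_i(F_{i+1})$ consist of one side, with a common negative slope.
\item For $1\le i\le r$, $R_i(F_{i+1})$ is irreducible and $R_i(F)$ is a constant times a power of it.
\end{enumerate}
\end{thm}

The precise form of the result, \cite[Thms.~3.5, 3.9]{GMN}, is phrased in terms of \emph{types}, and it also determines the ramification indices and residual degrees of the fields defined by the $F_i$. We prove it in that form (Theorems \ref{direct} and \ref{converse}).

The original proof comes at the end of a long development. From \cite{HN} it takes the theorems of the product, of the polygon and of the residual polynomial, and the construction of representatives of a type. It also needs an optimality theorem for representatives \cite[Thm.~3.1]{alg} and Okutsu's theory of divisor polynomials. Fern\'andez, Gu\`ardia, Montes and Nart \cite[\S6]{RI} found a shorter route, through the key polynomials and graded algebras of MacLane and Vaqui\'e \cite{ML,Va}; it was extended to henselian fields in \cite[Thms.~5.5, 5.6]{MN} and \cite[Thms.~4.4, 4.5]{AGNR}. These papers describe frames by the quotients $v(g(\theta))/\deg g$ and match them with chains of augmented valuations. To reach Theorem \ref{intro} in this way one needs the theory of such chains, the structure of their graded algebras, which brings in the residual polynomials \cite{RI,gen}, and a comparison of those quotients with distances between roots \cite[Lem.~2.12]{GMN}.

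In this paper all these prerequisites are replaced by one computation. To a type of order $i\ge1$ we attach an open disc $D\subset\Kb$. After the substitution $x=\theta+bT$ that turns $D$ into the open unit disc, every nonzero $g\in K[x]$ reduces, up to a constant, to
\begin{equation}\label{idea}
\Phi^{s}\,R_i(g)(z\,\Phi^{e}),
\end{equation}
where $\Phi(T)$ is a nonconstant polynomial, $z$ is a constant, $e$ is the denominator of the slope, and only $s$ and $R_i(g)$ depend on $g$. This is checked term by term on a $\phi$-adic development (Proposition \ref{step}). It follows that the representatives of the type are the monic polynomials of least degree with a root in $D$ (Proposition \ref{dictionary}). Okutsu frames have the same description (Lemma \ref{framediscs}), and this gives both implications. The only facts about $K$ that the proof quotes are Gauss' lemma, the invariance of $v$ under conjugation, and the equality $[M:K]=e(M/K)f(M/K)$. In Section \ref{appl} we recover the main corollaries of \cite{GMN} from the same identity.

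Several ingredients have a history. The study of valuations on $K[x]$ through points of least degree in a disc, on which polynomials of smaller degree are essentially constant, is due to Alexandru, Popescu and Zaharescu \cite{APZ}; it was applied to irreducible polynomials over local fields in \cite{PZ}. The closest work in spirit is that of Nart, Novacoski and Peruginelli \cite{NNP}. Using the MacLane--Vaqui\'e theory, they show over any valued field that key polynomials are the minimal polynomials of the points of least degree in open discs. Formula (\ref{idea}) is a counterpart over $\Kb$ of the factorization of initial forms in the graded algebra \cite{RI}, \cite[\S1]{gen}, and the normalizing elements in its proof are modelled on the rational functions of \cite[Def.~2.13]{HN}. The pairing of conjugates in Lemma \ref{reduction} is the device of \cite[Lem.~2.12]{GMN}. Our contribution is to take (\ref{idea}) as the only induction hypothesis, to prove it directly, and to deduce the whole theorem from it.

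\section{Okutsu frames and discs}
Let $\m=\pi\oo$ be the maximal ideal of $\oo$, and let $\F\subset\Fb$ be the residue fields of $K$ and $\Kb$. A bar over an integral element or polynomial denotes its reduction. We put $\deg_K\eta=[K(\eta):K]$. For a polynomial $P$ over $\Kb$, we let $v(P)$ be the least value of its coefficients; by Gauss' lemma, $v(PQ)=v(P)+v(Q)$. The notation $P\sim Q$ means that two polynomials differ by a nonzero constant factor.

\subsection{Reduction on a disc}
By a \emph{disc} we mean a set
$$
D=D(\theta,\mu)=\{\eta\in\Kb\mid v(\eta-\theta)>\mu\},
$$
with $\theta\in\Kb$ integral and $\mu\in\Q_{\ge0}$. Any point of $D$ may serve as its centre. We define $\deg D=\min\{\deg_K\eta\mid\eta\in D\}$. A \emph{minimal polynomial of $D$} is a monic polynomial in $K[x]$ of degree $\deg D$ with a root in $D$. It is irreducible and belongs to $\oo[x]$.

If $\phi\in\oo[x]$ is monic and nonconstant, and $\phi(\theta)\ne0$, we put
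$$
D_\theta(\phi)=D(\theta,\delta),\qquad \delta=\max\{v(\theta-\rho)\mid\phi(\rho)=0\}.
$$
This is the largest disc that contains $\theta$ and no root of $\phi$. Hence, it does not change if $\theta$ is replaced by another of its points.

A \emph{chart} of $D=D(\theta,\mu)$ is a polynomial $\xi=\theta+bT\in\Kb[T]$, where $\theta$ is any centre and $v(b)=\mu$. Given a chart and a nonzero $g\in\Kb[x]$, divide $g(\xi)$ by a constant of value $v(g(\xi))$ and reduce. The result is a nonzero polynomial $\tilde g\in\Fb[T]$, well defined up to $\sim$, and multiplicative in $g$.

\begin{lem}\label{reduction}
Fix a chart of a disc $D$.
\begin{enumerate}
\item[(i)] A nonzero $g\in\Kb[x]$ has a root in $D$ if and only if $\tilde g(0)=0$.
\item[(ii)] If $g,\phi\in K[x]$ are monic and irreducible, and each has a root in $D$, then $\tilde g^{\,\deg\phi}\sim\tilde\phi^{\,\deg g}$.
\end{enumerate}
\end{lem}

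\begin{proof}
The factor $x-\rho$ reduces to $T-\overline{(\rho-\theta)/b}$ if $v(\rho-\theta)\ge\mu$, and to a constant otherwise. This proves (i). It also shows that $x-\rho$ and $x-\rho'$ have the same reduction whenever $v(\rho-\rho')>\mu$.

Let $\beta,\alpha\in D$ be roots of $g,\phi$, and let $G$ be the group of a finite Galois extension of $K$ containing them. Since $v(\sigma\beta-\sigma\alpha)>\mu$ for all $\sigma\in G$, the polynomials
$$
g^{\#G/\deg g}=\prod_{\sigma\in G}(x-\sigma\beta),\qquad
\phi^{\#G/\deg\phi}=\prod_{\sigma\in G}(x-\sigma\alpha)
$$
have the same reduction. Comparing multiplicities of roots, we get (ii).
\end{proof}

\subsection{Okutsu frames}
Let $F\in\oo[x]$ be monic and irreducible of degree $n$, and let $\theta$ be a root of $F$. Starting from $\mu_0=0$, define
$$
n_i=\deg D(\theta,\mu_{i-1}),\qquad \mu_i=\max\{v(\theta-\eta)\mid\deg_K\eta=n_i\},
$$
and stop at the first index $r+1$ for which $n_{r+1}=n$. The maximum exists when $n_i<n$: the numbers $v(\theta-\eta)$ have bounded denominators, and they are bounded above because $v(g(\theta))$ is bounded on the compact set of monic $g\in\oo[x]$ of degree $n_i$. By construction, both sequences are strictly increasing.

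\begin{defin}[{\cite[Def.~2.1]{GMN}}]\label{frame}
An \emph{Okutsu frame} of $F$ is a chain $[F_1,\dots,F_r]$ in which $F_i$ is the minimal polynomial of some $\alpha_i\in\Kb$ with $\deg_K\alpha_i=n_i$ and $v(\theta-\alpha_i)=\mu_i$. We put $\alpha_{r+1}=\theta$, $F_{r+1}=F$ and $K_i=K(\alpha_i)$.
\end{defin}

As $v$ is invariant under conjugation, neither the numbers $n_i,\mu_i$ nor the set of frames depend on the root $\theta$.

\begin{lem}\label{framediscs}
Let $F_1,\dots,F_k,F_{k+1}=F$ be monic polynomials in $\oo[x]$ of strictly increasing positive degrees. Put $D_0=D(\theta,0)$ and $D_i=D_\theta(F_i)$ for $1\le i\le k$. Then $[F_1,\dots,F_k]$ is an Okutsu frame of $F$ if and only if $F_{i+1}$ is a minimal polynomial of $D_i$ for all $0\le i\le k$. In this case, $D_i=D(\theta,\mu_i)$.
\end{lem}

\begin{proof}
In a frame, $\alpha_i$ is a root of $F_i$ nearest to $\theta$, by the maximality of $\mu_i$. Thus $D_i=D(\theta,\mu_i)$; this disc has degree $n_{i+1}$ and contains $\alpha_{i+1}$.

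For the converse, suppose that $D_{i-1}=D(\theta,\mu_{i-1})$ for some $1\le i\le k$. Then $F_i$ is irreducible of degree $n_i<n$. No element of this degree lies in $D_i$, because $\deg D_i=\deg F_{i+1}>n_i$. Hence the maximum $\mu_i$ is attained at a root of $F_i$, and $D_i=D(\theta,\mu_i)$. By induction this holds for all $i\le k$, and finally $n_{k+1}=\deg D_k=n$.
\end{proof}

\section{Discs and Newton polygons of higher order}

\subsection{Types and residual polynomials}
We recall the definitions of \cite[\S\S1--2]{HN}; no theorem of that paper will be used. A \emph{type} $\ty$ of order $i\ge0$ carries a finite extension $\F_i$ of $\F$, a monic irreducible polynomial $\psi_i\in\F_i[y]$, and positive integers $e_1,\dots,e_i$ and $f_0,\dots,f_i$, with $f_i=\deg\psi_i$. We write
$$
\F_{i+1}=\F_i[y]/(\psi_i)=\F_i(z_i),\qquad E_i=e_1\cdots e_i,\qquad m_{i+1}=E_if_0\cdots f_i,
$$
where $z_i$ is the class of $y$ and $E_0=1$. The type assigns to every nonzero $g\in K[x]$ three objects,
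$$
v_{i+1}(g)\in\Z,\qquad R_i(g)\in\F_i[y],\qquad \res_i(g)\in\F_{i+1}.
$$
A \emph{representative} of $\ty$ is a monic $\phi\in\oo[x]$ of degree $m_{i+1}$ with $R_i(\phi)\sim\psi_i$. These data are defined by recursion on $i$.

A type of order zero is a monic irreducible polynomial $\psi_0$ over $\F_0=\F$. We put
$$
v_1(g)=v(g),\qquad R_0(g)=\overline{g(y)/\pi^{v(g)}},\qquad \res_0(g)=R_0(g)(z_0).
$$

A type of order $i\ge1$ is a tuple $\ty=(\ty_{i-1};\phi_i,\lambda_i,\psi_i)$. Here $\ty_{i-1}$ is a type of order $i-1$, $\phi_i$ is a representative of $\ty_{i-1}$, $\lambda_i=-h_i/e_i$ with $h_i,e_i$ coprime positive integers, and $\psi_i\ne y$ is monic and irreducible over $\F_i$. Thus $\ty$ contains \emph{truncations} $\ty_0,\dots,\ty_i=\ty$ and polynomials $\phi_1,\dots,\phi_i$. Fix integers with $\ell_ih_i-\ell'_ie_i=1$.

Write $g=\sum_sa_s\phi_i^s$ with $\deg a_s<m_i$, omitting the terms with $a_s=0$. The \emph{Newton polygon} $N_i(g)$ is the lower convex envelope of the points $(s,u_s)$, where
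$$
u_s=v_i(a_s)+sV_i,\qquad V_i=v_i(\phi_i).
$$
We put $v_{i+1}(g)=\min_s\{e_iu_s+h_is\}$, and we let $S$ be the set of indices where this minimum is attained. They are the abscissas of the points $(s,u_s)$ on the line of slope $\lambda_i$ that supports $N_i(g)$, and they are congruent modulo $e_i$. Let $s_i(g)=\min S$, and let $\tau_i(g)$ be the integer $-\ell_iu_s-\ell'_is$ for $s=s_i(g)$. The \emph{residual polynomial} of $g$ is
\begin{equation}\label{defR}
R_i(g)=\sum_{s\in S}c_s\,y^{(s-s_i(g))/e_i},\qquad c_s=\kappa_i^{\,s}\res_{i-1}(a_s),
\end{equation}
and we define $\res_i(g)=z_i^{\tau_i(g)}R_i(g)(z_i)$. The constant $\kappa_i\in\F_i^*$ is $1$ if $i=1$, and $z_{i-1}^{\tau_{i-1}(\phi_i)}$ if $i>1$; its value will play no role.

Since $\max S\le\deg g/m_i$, we have
\begin{equation}\label{degree}
\deg R_i(g)\le f_i\deg g/m_{i+1},
\end{equation}
with strict inequality if $s_i(g)>0$. In particular, $s_i(\phi)=0$ for every representative $\phi$. The bound (\ref{degree}) holds in order zero too. By induction, $R_{i-1}(a_s)$ is nonzero of degree less than $f_{i-1}$, so that all $c_s$ are nonzero. Hence $R_i(g)(0)\ne0$ for $i\ge1$.

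We say that $\ty$ \emph{divides} $g$ if $\psi_i\mid R_i(g)$, that is, if $\res_i(g)=0$. It is \emph{$g$-complete} if $\psi_i$ divides $R_i(g)$ exactly once. It is \emph{strongly optimal} if $m_1<\cdots<m_{i+1}$, that is, if $e_jf_j>1$ for $1\le j\le i$.

\subsection{The discs of a type}

\begin{defin}\label{discoftype}
Let $\ty$ be a type of order $i$. We say that $D$ is a \emph{disc of $\ty$} if there are a chart $\xi$ of $D$, an element $\varpi\in\Kb$ of value $1/E_i$, an $\F$-embedding $\F_{i+1}\subset\Fb$ and, when $i\ge1$, a nonconstant $\Phi\in\Fb[T]$ with $\Phi(0)=1$, such that for every nonzero $g\in K[x]$ the polynomial $g(\xi)/\varpi^{v_{i+1}(g)}$ is integral and
\begin{equation}\label{identity}
\overline{g(\xi)/\varpi^{v_{i+1}(g)}}=
\begin{cases}
R_0(g)(z_0+T),&\text{if }i=0,\\[2pt]
z_i^{\tau_i(g)}\,\Phi^{s_i(g)}\,R_i(g)(z_i\Phi^{e_i}),&\text{if }i\ge1.
\end{cases}
\end{equation}
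\end{defin}

The right-hand side is nonzero, so it is the reduction $\tilde g$. Every $\eta\in D$ is obtained from $\xi$ by substituting for $T$ an element of positive value. Therefore,
\begin{equation}\label{atpoint}
\overline{g(\eta)/\varpi^{v_{i+1}(g)}}=\res_i(g)\qquad\text{for all }\eta\in D.
\end{equation}
In order zero, discs are easy to find: if $\bar\theta$ is a root of $\psi_0$, then $D(\theta,0)$ is a disc of $\psi_0$, with $\xi=\theta+T$, $\varpi=\pi$ and $z_0=\bar\theta$. Before constructing discs in higher order, let us see what they give.

\begin{prop}\label{dictionary}
Let $D$ be a disc of a type $\ty$ of order $i\ge0$.
\begin{enumerate}
\item[(i)] The type $\ty$ divides a nonzero $g\in K[x]$ if and only if $g$ has a root in $D$.
\item[(ii)] We have $\deg D=m_{i+1}$, and the representatives of $\ty$ are the minimal polynomials of $D$. If $\alpha\in D$ has degree $m_{i+1}$, then $K(\alpha)$ has ramification index $E_i$ over $K$ and residue field $\F_{i+1}$.
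\item[(iii)] If $g\in K[x]$ is monic and irreducible and has a root in $D$, then $R_i(g)\sim\psi_i^{\deg g/m_{i+1}}$. If moreover $i\ge1$, then $N_i(g)$ is one-sided of slope $\lambda_i$.
\end{enumerate}
\end{prop}

\begin{proof}
The constant term of (\ref{identity}) is $\res_i(g)$, so (i) follows from Lemma \ref{reduction}(i).

By (i) and (\ref{degree}), $\deg D\ge m_{i+1}$. Take $\alpha\in D$ of degree $\deg D$. Every element of $K(\alpha)^*$ is $g(\alpha)$ for some $g\in K[x]$ with $\deg g<\deg D$, and $\res_i(g)\ne0$ by (i). By (\ref{atpoint}), the value of $g(\alpha)$ is $v_{i+1}(g)/E_i$, and when this is zero the residue of $g(\alpha)$ is $\res_i(g)\in\F_{i+1}$. Thus $e(K(\alpha)/K)\le E_i$, the residue field of $K(\alpha)$ lies in $\F_{i+1}$, and
$$
m_{i+1}\le\deg D=e(K(\alpha)/K)\,f(K(\alpha)/K)\le E_i\,[\F_{i+1}:\F]=m_{i+1}.
$$
So equality holds throughout. By (i) and (\ref{degree}), a polynomial $\phi$ of degree $m_{i+1}$ has a root in $D$ exactly when $R_i(\phi)\sim\psi_i$. This proves (ii).

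For (iii), let $\phi$ be a minimal polynomial of $D$, and put $m=m_{i+1}$. Lemma \ref{reduction}(ii) gives $\tilde g^{\,m}\sim\tilde\phi^{\,\deg g}$. For $i=0$ this says that $R_0(g)^m\sim\psi_0^{\deg g}$. For $i\ge1$, we insert (\ref{identity}) and replace $\Phi$, which is transcendental over $\Fb$, by an indeterminate:
$$
y^{m\,s_i(g)}\,R_i(g)(z_iy^{e_i})^m\sim\psi_i(z_iy^{e_i})^{\deg g}.
$$
As $\psi_i(0)\ne0$, we get $s_i(g)=0$, and again $R_i(g)^m\sim\psi_i^{\deg g}$. Since $\psi_i$ is irreducible, $R_i(g)\sim\psi_i^{\deg g/m}$. Finally, for $i\ge1$ the set $S$ reaches from $0$ to $e_i\deg R_i(g)=\deg g/m_i$, so the side of slope $\lambda_i$ is the whole of $N_i(g)$.
\end{proof}

The next proposition is the computation announced in the introduction.

\begin{prop}\label{step}
Let $D$ be a disc of a type $\ty$ of order $i-1\ge0$, and let $\phi$ be a representative of $\ty$.
\begin{enumerate}
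\item[(i)] If $\theta\in D$ and $\phi(\theta)\ne0$, then $D_\theta(\phi)$ is contained in $D$, and it is a disc of some type $(\ty;\phi,\lambda,\psi)$.
\item[(ii)] Every type $(\ty;\phi,\lambda,\psi)$ arises in this way from some $\theta\in D$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi$, $\varpi$ and $\F_i\subset\Fb$ be the data of Definition \ref{discoftype} for $D$. Put $V=v_i(\phi)$, and let $\kappa\in\Kb$ be a lift of $\kappa_i$, which depends only on $\ty$ and $\phi$.

(i) We first define the new type. Since $\res_{i-1}(\phi)=0$, formula (\ref{atpoint}) shows that
$$
X=\phi(\theta)/(\kappa\varpi^{V})
$$
has positive value. Write $E_{i-1}v(X)=h/e$ in lowest terms, and let $z\in\Fb^*$ be the residue of the unit $X^e/\varpi^h$. We take $\lambda=-h/e$, we let $\psi$ be the minimal polynomial of $z$ over $\F_i$, and we embed $\F_{i+1}$ in $\Fb$ by $z_i\mapsto z$. With $\ell h-\ell'e=1$ as in the definition of this type, the element $\varpi'=X^{\ell}\varpi^{-\ell'}$ has value $1/E_i$. Comparing the exponents of $X$ and $\varpi$, we find
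\begin{equation}\label{bezout}
\varpi^uX^s/(\varpi')^{eu+hs}=(X^e/\varpi^h)^{-\ell u-\ell's}\qquad\text{for all }u,s\in\Z.
\end{equation}

Next we choose the chart. Let $\alpha$ be a root of $\phi$ nearest to $\theta$. By Proposition \ref{dictionary}, $\phi$ is a minimal polynomial of $D$; hence $\alpha\in D$ and $D_\theta(\phi)\subset D$. Take the chart $\xi'=\theta+(\alpha-\theta)T$ of $D_\theta(\phi)$. For any polynomial $a$ with $a(\theta)\ne0$,
$$
\frac{a(\xi')}{a(\theta)}=\prod_{\rho}\Big(1-\frac{\alpha-\theta}{\rho-\theta}\,T\Big),
$$
where $\rho$ runs over the roots of $a$, with multiplicity. For $a=\phi$, all factors are integral and one of them is $1-T$; thus the product reduces to a nonconstant polynomial $\Phi$ with $\Phi(0)=1$. A nonzero $a\in K[x]$ with $\deg a<\deg\phi$ has no root in $D$, so $v(\rho-\theta)<v(\alpha-\theta)$ for all its roots, and the product reduces to $1$.

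Now let $g=\sum_sa_s\phi^s$ be the $\phi$-adic development of a nonzero $g\in K[x]$. Each term factors as
$$
\frac{a_s(\xi')\,\phi(\xi')^s}{(\varpi')^{eu_s+hs}}=
\frac{a_s(\xi')}{a_s(\theta)}\cdot
\Big(\frac{\phi(\xi')}{\phi(\theta)}\Big)^{s}\cdot
\frac{\kappa^s\,a_s(\theta)}{\varpi^{v_i(a_s)}}\cdot
\frac{\varpi^{u_s}X^s}{(\varpi')^{eu_s+hs}}.
$$
The four factors are integral. The first two reduce to $1$ and $\Phi^s$, the third to $c_s$ by (\ref{atpoint}), and the fourth to $z^{-\ell u_s-\ell's}$ by (\ref{bezout}). Since $v_{i+1}(g)$ is the least of the exponents $eu_s+hs$, the polynomial $g(\xi')/(\varpi')^{v_{i+1}(g)}$ is integral and reduces to
$$
\sum_{s\in S}c_s\,z^{-\ell u_s-\ell's}\,\Phi^s .
$$
Along the supporting line, when $s$ increases by $e$ the ordinate decreases by $h$, so the exponent of $z$ increases by $\ell h-\ell'e=1$. The sum is therefore $z^{\tau_i(g)}\Phi^{s_i(g)}R_i(g)(z\Phi^e)$, which is (\ref{identity}).

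(ii) Given $\lambda=-h/e$ and $\psi$, choose $X\in\Kb$ so that $X^e/\varpi^h$ is a unit whose residue is a root of $\psi$. Then $v(X)>0$. As $\phi(\xi)/\varpi^V$ has value zero, $\phi-\kappa\varpi^VX$ has the same reduction as $\phi$ in the chart $\xi$. By Lemma \ref{reduction}(i), it has a root $\theta\in D$, because $\phi$ has one. For this $\theta$, the construction in (i) gives back $X$, $\lambda$ and $\psi$.
\end{proof}

\begin{rem}\label{conventions}
By induction, every type has a disc. This allows us to check that our wording of the definitions is equivalent to that of \cite{HN,GMN}, from which it differs in three points.

First, (\ref{identity}) gives $v_{i+1}(g)=E_i\,v(g(\xi))$. Hence all $v_i$ are valuations, and $u_s=v_i(a_s\phi_i^s)$ is the usual ordinate.

Second, $\tau_i(g)=(s_i(g)-\ell_iv_{i+1}(g))/e_i$. Since $s_{i-1}(\phi_i)=0$, the coefficients in (\ref{defR}) take the usual form
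$$
c_s=z_{i-1}^{(s_{i-1}(a_s)-\ell_{i-1}u_s)/e_{i-1}}R_{i-1}(a_s)(z_{i-1})\qquad(i>1).
$$

Third, the definition of a type in \cite{GMN} does not prescribe the degree of $\phi_{i+1}$. It asks for a monic irreducible polynomial with $R_i(\phi_{i+1})\sim\psi_i$ and, if $i\ge1$, with $N_i(\phi_{i+1})$ one-sided of slope $\lambda_i$. By Proposition \ref{dictionary}, these polynomials are exactly the representatives of $\ty_i$.
\end{rem}

\noindent{\bf Example. }Take $K=\Q_2$, $\pi=2$, $F=x^2-2$, $\theta=\sqrt2$, $\psi_0=y$ and $\phi=x$. Then $\lambda=-1/2$, $z=1$, $\xi'=\theta(1-T)$ and $\Phi=1-T$; with $\ell=1$, $\ell'=0$ we have $\varpi'=\theta$. The polynomial $F(\xi')/\theta^2=(1-T)^2-1$ reduces to $R_1(F)(\Phi^2)$, where $R_1(F)=y-1$. This reduction equals $T^2$, because both roots of $F$ lie in $D(\theta,1/2)$.

\subsection{Okutsu frames and strongly optimal types}
We return to a monic irreducible polynomial $F\in\oo[x]$ of degree $n$, with the notation of Definition \ref{frame}.

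\begin{thm}[{\cite[Thm.~3.5]{GMN}}]\label{direct}
For every Okutsu frame $[F_1,\dots,F_r]$ of $F$ there is an $F$-complete strongly optimal type of order $r$ with $\phi_i=F_i$ for all $1\le i\le r$. The polynomial $F_1$ is irreducible modulo $\m$, the residue field of $K_1$ is $\F_1$, and the following hold for $1\le i\le r$.
\begin{enumerate}
\item The polygons $N_i(F)$ and $N_i(F_{i+1})$ have a single side, of slope $\lambda_i$.
\item $R_i(F_{i+1})\sim\psi_i$ and $R_i(F)\sim\psi_i^{\,n/\deg F_{i+1}}$.
\item $e_i=e(K_{i+1}/K)/e(K_i/K)$ and $f_i=f(K_{i+1}/K)/f(K_i/K)$.
\item $[\F_{i+1}:\F]=f(K_{i+1}/K)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $D_0,\dots,D_r$ be the discs of Lemma \ref{framediscs}. Each $D_i$ contains $\theta$ and $\alpha_{i+1}$, and has $F_{i+1}$ as a minimal polynomial. We know that $D_0$ is a disc of the type $\ty_0$ given by the minimal polynomial of $\bar\theta$. Suppose that $D_{i-1}$ is a disc of a type $\ty_{i-1}$, with $1\le i\le r$. Then $F_i$ is a representative of $\ty_{i-1}$ by Proposition \ref{dictionary}(ii), so $D_i=D_\theta(F_i)$ is a disc of a type $\ty_i=(\ty_{i-1};F_i,\lambda_i,\psi_i)$ by Proposition \ref{step}(i).

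Now apply Proposition \ref{dictionary} to $\ty_i$ and $D_i$, for $0\le i\le r$. By item (ii), $\deg F_{i+1}=m_{i+1}$, $R_i(F_{i+1})\sim\psi_i$, and $K_{i+1}$ has ramification index $E_i$ and residue field $\F_{i+1}$. This gives the assertions on $F_1$ and $K_1$, items (3) and (4), and the strong optimality of $\ty_r$. Item (iii), applied to $F$ and $F_{i+1}$, gives (1) and (2). In particular $R_r(F)\sim\psi_r$, so $\ty_r$ is $F$-complete.
\end{proof}

\begin{thm}[{\cite[Thm.~3.9]{GMN}}]\label{converse}
If $\ty$ is an $F$-complete strongly optimal type of order $r$, then its polynomials $\phi_1,\dots,\phi_r$ form an Okutsu frame of $F$.
\end{thm}

\begin{proof}
By Proposition \ref{step}(ii), the truncations $\ty_0,\dots,\ty_r$ have discs $D_0\supset\cdots\supset D_r$ of the form $D_0=D(\theta_0,0)$ and $D_i=D_{\theta_i}(\phi_i)$. By Proposition \ref{dictionary}(i), $F$ has a root $\theta\in D_r$. This root lies in all the discs, so $D_0=D(\theta,0)$ and $D_i=D_\theta(\phi_i)$. Since $\ty$ is $F$-complete, Proposition \ref{dictionary}(iii) gives $\deg F=m_{r+1}$. Put $\phi_{r+1}=F$. By Proposition \ref{dictionary}(ii), $\phi_{i+1}$ is a minimal polynomial of $D_i$ for all $0\le i\le r$. The degrees $m_1,\dots,m_{r+1}$ increase strictly, so Lemma \ref{framediscs} applies.
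\end{proof}

\begin{proof}[Proof of Theorem \ref{intro}]
A frame satisfies (1)--(4) by Theorem \ref{direct} and its proof, in which the reduction of $F_1$ is the minimal polynomial of $\bar\theta$. Conversely, assume (1)--(4). Let $\lambda_i$ be the slope in (3), and let $\psi_i\sim R_i(F_{i+1})$ be monic; for $i\ge1$ we have $\psi_i(0)\ne0$. By Remark \ref{conventions}, these data define successively types $\ty_0,\dots,\ty_r$ such that $F_{i+1}$ is a representative of $\ty_i$. The type $\ty_r$ is $F$-complete, and it is strongly optimal by (2). Now apply Theorem \ref{converse}.
\end{proof}

\section{Okutsu invariants and Montes approximations}\label{appl}
Let $\ty$ be an $F$-complete strongly optimal type of order $r$. By Lemma \ref{framediscs} and the proof of Theorem \ref{converse}, there is a root $\theta$ of $F$ such that $D(\theta,\mu_i)$ is a disc of $\ty_i$ for all $0\le i\le r$. Up to conjugation, these discs depend only on $F$. For $g=a\prod_\rho(x-\rho)\in K[x]$, put
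$$
w_i(g)=v(a)+\sum_\rho\min\{\mu_i,\,v(\theta-\rho)\}.
$$
This function does not depend on $\ty$ or on the choice of $\theta$.

\begin{cor}[cf.~{\cite[Cors.~3.6, 3.7]{GMN}}]
The numbers $e_i,f_i,\lambda_i$ and the valuations $v_1,\dots,v_{r+1}$ are determined by $F$. Explicitly, $v_{i+1}=E_iw_i$ for $0\le i\le r$, and for $1\le i\le r$,
$$
\frac{h_i}{E_im_i}=\frac{w_i(F)-w_{i-1}(F)}{n},\qquad
v(\phi_i(\theta))=\sum_{j=1}^i\frac{m_i}{m_j}\,\frac{h_j}{E_j}.
$$
\end{cor}

\begin{proof}
By Proposition \ref{dictionary}(ii), the disc $D(\theta,\mu_i)$ determines $E_i$ and $f_0\cdots f_i$. Any chart $\xi$ of this disc satisfies $v(g(\xi))=w_i(g)$, so $v_{i+1}=E_iw_i$ by (\ref{identity}).

Put $C_i=w_i(\phi_i)/m_i=(e_iV_i+h_i)/(E_im_i)$ for $i\ge1$, and $C_0=0$. Let $g$ be $F$ or $\phi_{i+1}$, where $\phi_{r+1}=F$. For $i\ge1$, the polygon $N_i(g)$ is one-sided of slope $\lambda_i$ and ends at $(d,dV_i)$, with $d=\deg g/m_i$. Hence $w_i(g)=C_i\deg g$, and this is also true for $i=0$. Taking $g=F$ we get $C_i=w_i(F)/n$. Taking $g=\phi_i$ in order $i-1$ we get $V_i/E_{i-1}=m_iC_{i-1}$, that is, $C_i-C_{i-1}=h_i/(E_im_i)$. Finally, $v(\phi_i(\theta))=w_i(\phi_i)=m_iC_i$, because $\phi_i$ has no root in $D(\theta,\mu_i)$.
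\end{proof}

A \emph{Montes approximation} to $F$ is a monic irreducible polynomial of degree $n$ with a root in $D(\theta,\mu_r)$ \cite[\S4.1]{GMN}. In our terms it is a minimal polynomial of this disc, so Proposition \ref{dictionary}(ii) has the following consequence.

\begin{cor}
The Montes approximations to $F$ are the representatives of any given $F$-complete strongly optimal type.\qed
\end{cor}

\end{document}
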